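\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\V}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ud}{\,\mathrm d}

\begin{document}

\title[The Bichteler--Dellacherie theorem in infinite dimensions]
{The Bichteler--Dellacherie theorem and the canonical decomposition in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

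\begin{abstract}
We prove that a Banach space $X$ is UMD if and only if the $X$-valued stochastic integrators are exactly the sums of a local martingale and a process whose variation along every bounded $X^*$-valued martingale is finite. The canonical decomposition $S=M^c+M^q+M^a+A$ exists for every $X$-valued integrator $S$ if and only if $X$ has Garling's UMD$^-$ property, which holds e.g.\ for $L^1$. Two-sided $L^p$-estimates are given for all $1\leq p<\infty$. In every infinite dimensional space the drift $A$ may have paths of infinite weak variation. The main tools are a characterization of integrators valid in all Banach spaces and a weak compactness criterion which replaces the Radon--Nikod\'ym property.
\end{abstract}

\maketitle

\section{Introduction}

Scalar stochastic calculus has an exactly known scope. An adapted c\`adl\`ag process $S$ is called an {\em integrator} if for each $t\geq0$ the set
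\begin{equation}\label{eq:integrator}
 \Bigl\{\int_0^tH\ud S:\ H\text{ real-valued elementary predictable},\ |H|\leq1\Bigr\}
\end{equation}
is bounded in probability. Any integration theory with a dominated convergence theorem requires this. By the theorem of Bichteler \cite{Bi81} and Dellacherie \cite{De80}, to which Mokobodzki also contributed, a real-valued process is an integrator if and only if it is the sum of a local martingale and a process of finite variation. The theorems of Meyer and Yoeurp then give the {\em canonical decomposition}
\begin{equation}\label{eq:candec}
 S=M^c+M^q+M^a+A.
\end{equation}
Here $M^c$ is a continuous local martingale, $M^q$ and $M^a$ are purely discontinuous local martingales with totally inaccessible and accessible jumps respectively, and $A$ has finite variation.

Condition \eqref{eq:integrator} makes sense for processes with values in a Banach space $X$. Versions of it are the starting point of the vector-valued theories of Kussmaul \cite{Ku}, M\'etivier and Pellaumail \cite{MP}, Brooks and Dinculeanu \cite{BD}, and Schwartz \cite{Sch}; see also Pratelli \cite{Pra}. The scalar description cannot hold literally, since the deterministic process $t\mapsto\one_{[0,t]}\in L^2(0,1)$ is an integrator of infinite variation. Local martingales, on the other hand, are by now well understood. Yaroslavtsev \cite{YMD,YG} showed that all $X$-valued local martingales have a decomposition $M^c+M^q+M^a$ precisely when $X$ is a UMD space, and in \cite{YBDG} he extended the integration theory of van Neerven, Veraar, and Weis \cite{NVW} to general martingale noise. The closing remark of \cite{YG} expresses the expectation that a continuous $X$-valued semimartingale, however defined, is a local martingale plus a process of weakly bounded variation. This leads to the question answered in this paper: {\em what are the $X$-valued integrators, and for which $X$ do they have the canonical decomposition?}

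We first need the right notion of drift. For $g\in L^\infty(\Omega;X^*)$, $G_t:=\E(g|\F_t)$, and a partition $\pi=\{0=t_0<\dots<t_n=T\}$ put
\begin{equation}\label{eq:Vpi}
 V_\pi(A,g):=\sum_{k=1}^n\bigl|\langle A_{t_k}-A_{t_{k-1}},G_{t_k}\rangle\bigr|.
\end{equation}
An adapted c\`adl\`ag process $A$ has {\em finite variation along martingales} if for all $g$ and $T$ the family $(V_\pi(A,g))_\pi$ is bounded in probability. Taking $g$ constant we see that $A$ then has {\em scalarly finite variation}: for each $x^*\in X^*$ the process $\langle A,x^*\rangle$ has a.s.\ finite variation on bounded intervals. In finite dimensions both notions reduce to finite variation.

\begin{theorem}[Bichteler--Dellacherie theorem]\label{thm:BD}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has the UMD property;
\item an $X$-valued process is an integrator if and only if it is the sum of a local martingale and a process of finite variation along martingales.
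\end{enumerate}
\end{theorem}

The substance of Theorem \ref{thm:BD} is the existence of the decomposition, and this needs less than UMD. The exact condition is Garling's one-sided property UMD$^-$ (see Subsection \ref{subsec:UMD}). The norms $\I^p$ and $\V^p$ in our main result are the $L^p$-versions of \eqref{eq:integrator} and \eqref{eq:Vpi}; they are defined in Subsection \ref{subsec:integrators}.

\begin{theorem}[Canonical decomposition of integrators]\label{thm:main}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ has the UMD$^-$ property;
\item every $X$-valued integrator has a canonical decomposition \eqref{eq:candec}, with $A$ of finite variation along martingales;
\item every $X$-valued martingale which is an integrator is the sum of a continuous and a purely discontinuous local martingale;
\item every $L^2(0,1;X)$-valued integrator is the sum of a local martingale and a process of scalarly finite variation.
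\end{enumerate}
In this case all terms of \eqref{eq:candec} can be chosen to be integrators. If $1\leq p<\infty$ and $S\in\I^p$, then there is exactly one canonical decomposition with $A$ predictable, and
\begin{equation}\label{eq:mainest}
 \|S\|_{\I^p}\eqsim_{p,X}\|M^c\|_{\I^p}+\|M^q\|_{\I^p}+\|M^a\|_{\I^p}+\|A\|_{\V^p}.
\end{equation}
\end{theorem}

For UMD spaces this contains the existence theorem of \cite{YG} (see Remark \ref{rem:mart}). It also applies to $L^1$, where the canonical decomposition of general martingales fails. By (iv), however, there are even superreflexive spaces with integrators which have no martingale part at all.

One might hope for a drift whose paths have {\em finite weak variation}, meaning that one null set serves for all $x^*$. This is impossible even in Hilbert space.

\begin{theorem}\label{thm:third}
Let $X$ be any infinite dimensional Banach space. On the Brownian filtration there is a continuous $X$-valued integrator $A$ of finite variation along martingales such that every path of $A$ has infinite weak variation on $[0,1]$. It is not the sum of a local martingale and a process with paths of finite weak variation.
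\end{theorem}

Thus infinite dimensional spaces carry integrators which have zero martingale part and nevertheless cannot be integrated path by path.

\smallskip

Three obstacles have to be overcome in the proof of Theorem \ref{thm:main}. The first is the passage from boundedness in probability to moments. In Section \ref{sec:general} we show that in {\em every} Banach space an integrator belongs to all $\I^p$ after an equivalent change of measure. We also show that $S$ is an integrator if and only if $\langle S,G\rangle$ is a classical semimartingale for all $G$ as above.

The second is that UMD$^-$ spaces need not be reflexive and may fail the Radon--Nikod\'ym property, so bounds on discrete Doob decompositions do not by themselves produce an $X$-valued limit. We prove a weak compactness criterion (Lemma \ref{lem:wc}), deduce that the covariation of $S$ with a continuous scalar martingale is $X$-valued, and assemble $M^c$ from these covariations. The last step adapts the averaging and shifting of integrands used in \cite{NVW}.

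The third concerns necessity. A counterexample has to be an integrator, so continuous motion and jumps cannot be placed on separate time intervals as in \cite{YG}: an integrand would separate them. We let the two parts move simultaneously, in such a way that each is correlated with the future coefficients while their sum is not.

\section{Preliminaries}

Banach spaces are real and random variables are strongly measurable. Filtrations satisfy the usual conditions, and statements about every integrator refer to all filtered probability spaces. We denote by $(\eps_k)$, $(\gamma_k)$, and $(\eta_k)$ independent sequences of Rademacher variables, standard Gaussian variables, and variables with density $\frac12e^{-|x|}$. They live on an auxiliary space with expectation $\E'$. The norm $\|\cdot\|_p$ is taken with respect to all randomness present.

\subsection{UMD and UMD$^-$ Banach spaces}\label{subsec:UMD}
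A Banach space $X$ is {\em UMD$^-$} if for some $p\in(1,\infty)$ there is a constant $\beta$ with
\[
 \Bigl\|\sum_kd_k\Bigr\|_p\leq\beta\Bigl\|\sum_k\eps_kd_k\Bigr\|_p
\]
for all finite $X$-valued martingale difference sequences $(d_k)$. It is {\em UMD} if the reverse estimate holds too. The one-sided property was introduced by Garling \cite{Gar}; see also \cite{CV,CG,HNVW1}. All $L^1$-spaces have it. Van Neerven \cite{vN} recently constructed a superreflexive UMD$^-$ space whose dual is not UMD$^-$.

\subsection{Finite cotype}
By the Maurey--Pisier theorem, $X$ has finite cotype unless it contains $2$-isomorphic copies of all $\ell^\infty_n$. Let $X$ have finite cotype and $1\leq p<\infty$. Then $L^p(\Omega;X)$ has finite cotype, and the following hold; see \cite[Chapters 6 and 7]{HNVW2} and \cite[Chapters 2 and 11]{DJT}.
\begin{itemize}
\item[(C1)] (Maurey--Pisier) There are $s,C<\infty$ such that $\|\sum\xi_kx_k\|_p\leq C\|\xi_1\|_s\|\sum\eps_kx_k\|_1$ for all $x_k\in X$ and all symmetric i.i.d.\ real $\xi_k$.
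\item[(C2)] (Hoffmann-J{\o}rgensen--Kwapie\'n) A Rademacher or Gaussian series in $X$ with $L^p$-bounded partial sums converges in $L^p$.
\item[(C3)] (Maurey, Pietsch) For each bounded operator $U:C(K)\to X$ there are $s,C<\infty$ and a probability measure $\mu$ on $K$ with $\|Uf\|\leq C\|f\|_{L^s(\mu)}$.
\end{itemize}
Kahane's inequalities and contraction principle are used freely. So is {\em covariance domination}: the expectation of a convex function of a centered Gaussian vector increases with the covariance matrix.

\subsection{Martingales and c\`adl\`ag processes}
Processes are adapted and c\`adl\`ag. Integrators and the terms of their decompositions start at zero. Such a process a.s.\ takes values in a separable subspace, so two of them agree as soon as they agree after applying each $x^*\in X^*$. We write $S^*_t=\sup_{s\leq t}\|S_s\|$, $S^\tau$ for the stopped process, $\Delta S_\tau$ for the jump at $\tau$ (zero if $\tau=\infty$), and $\Var S$ for the variation. Given a partition, $\Delta_kS:=S_{t_k}-S_{t_{k-1}}$.

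A local martingale $M$ is {\em purely discontinuous} if all $\langle M,x^*\rangle$ are. It is {\em quasi-left continuous}, respectively {\em has accessible jumps}, if $\Delta M_\tau=0$ a.s.\ for all predictable, respectively totally inaccessible, stopping times $\tau$. The continuous martingale part of a finite dimensional semimartingale $Z$ is denoted by $Z^c$. For the scalar theory we refer to \cite{JS,Pro}.

\subsection{Integrators and variation}\label{subsec:integrators}
Let $\mathcal E$ be the set of processes $H=\sum_{k=1}^nh_k\one_{(t_{k-1},t_k]}$ with deterministic $t_k$ and $\F_{t_{k-1}}$-measurable $h_k\in[-1,1]$, and let $H\cdot S$ be the elementary integral. For $1\leq p<\infty$ put
\begin{align*}
 \|S\|_{\I^p}&:=\sup_{H\in\mathcal E}\|(H\cdot S)_\infty\|_p,\\
 \|A\|_{\V^p}&:=\sup\bigl\{\E V_\pi(A,g):\ \pi\text{ arbitrary},\ g\in L^\infty(\Omega;X^*),\ \|g\|_{p'}\leq1\bigr\}.
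\end{align*}
Throughout, $G$ is the c\`adl\`ag martingale closed by $g$. If each $A_t$ is integrable, then $\E\langle(H\cdot A)_\infty,g\rangle=\E\sum h_k\langle\Delta_kA,G_{t_k}\rangle$, so
\begin{equation}\label{eq:IV}
 \|A\|_{\I^p}\leq\|A\|_{\V^p}.
\end{equation}

The set $\mathcal E$ is stable under stopping at finitely valued stopping times. By right-continuity it follows that stopping does not increase the $\I^p$-norm, and that for an integrator the variables $(H\cdot S)^*_t$, $H\in\mathcal E$, are bounded in probability. As in the scalar case \cite{Bi02} there is a maximal inequality:
\begin{equation}\label{eq:max}
 \|S^*_\infty\|_p\leq4\|S\|_{\I^p}.
\end{equation}
Indeed, fix a finite grid. Let $\sigma_0=0$ and let $\sigma_j$ be the first grid point after $\sigma_{j-1}$ at which $\|S\|>2\|S_{\sigma_{j-1}}\|$, or the last grid point if there is none. The maximum of $\|S\|$ over the grid is at most
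\[
 4\max_j\|S_{\sigma_j}-S_{\sigma_{j-1}}\|\leq4\E'\Bigl\|\sum_j\eps_j(S_{\sigma_j}-S_{\sigma_{j-1}})\Bigr\|,
\]
which gives \eqref{eq:max}. In particular $\I^p$ is a Banach space.

Being an integrator is a {\em local} property: it suffices that for all $T$ and $\kappa>0$ the process agrees on $[0,T]$ with some integrator outside a set of probability $\kappa$. The same is true of finite variation along martingales. Processes of finite variation have both properties.

Finally, a real predictable process $a$ of finite variation satisfies $\E(\Var a)_\infty=\|a\|_{\I^1}$, and if this is finite, then
\begin{equation}\label{eq:var}
 \E(\Var a)_\infty=\sup_{H\in\mathcal E}\E(H\cdot a)_\infty.
\end{equation}
To see this, stop $a$ so that its variation is integrable and approximate the predictable sign of $\mathrm da$ by elements of $\mathcal E$ in $L^1(|\mathrm da|\ud\PP)$.

\section{Integrators with values in a general Banach space}\label{sec:general}

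No geometric assumption is made in this section.

\begin{theorem}\label{thm:general}
For a process $S$ with values in a Banach space $X$ the following are equivalent:
\begin{enumerate}[(a)]
\item $S$ is an integrator;
\item for each $T$ there is a probability measure $\mathbb Q\sim\PP$ with bounded density such that $S^T\in\I^p(\mathbb Q)$ for all $p<\infty$;
\item $\langle S,G\rangle$ is a real semimartingale for each $g\in L^\infty(\Omega;X^*)$.
\end{enumerate}
\end{theorem}

Two lemmas are needed. In the first one a supermartingale measures how much can still be gained by integrating after time $t$. Stopping it allows a John--Nirenberg iteration.

\begin{lemma}\label{lem:loc}
Let $S$ be an integrator with $\|\Delta S\|\leq1$. Then there are bounded stopping times $\tau_n\uparrow\infty$ such that $S^{\tau_n}\in\I^p$ for all $n$ and all $p<\infty$.
\end{lemma}

\begin{proof}
First let $S=S^T$ and fix $\kappa>0$. Choose $\lambda$ with $\PP((H\cdot S)^*_\infty>\lambda)\leq\kappa$ for all $H\in\mathcal E$. For rational $t\geq0$ put
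\[
 Z_t:=\operatorname{ess\,sup}\bigl\{\PP((H\cdot S)^*_\infty>\lambda\,|\,\F_t):\ H\in\mathcal E,\ H=0\text{ on }[0,t]\bigr\}.
\]
Two such integrands can be pasted along a set of $\F_t$, so the family is directed upwards. Hence $Z$ is a nonnegative supermartingale and $\E Z_0\leq\kappa$. The stopping time $\tau:=\inf\{t\text{ rational}:Z_t>\frac12\}$ therefore satisfies $\PP(\tau<\infty)\leq2\kappa$.

Let $H\in\mathcal E$ and $Y:=H\cdot S^\tau$. For rational $t$,
\[
 \PP\Bigl(\sup_{s\geq t}\|Y_s-Y_t\|>\lambda\,\Big|\,\F_t\Bigr)\leq Z_t\one_{t<\tau}\leq\tfrac12.
\]
Approximating a stopping time $\sigma$ from above by dyadic ones and using Fatou's lemma, we get
\[
 \PP\Bigl(\sigma<\infty,\ \sup_{s\geq\sigma}\|Y_s-Y_\sigma\|>\lambda\Bigr)\leq\tfrac12\PP(\sigma<\infty).
\]
For $\sigma=\inf\{t:\|Y_t\|>u\}$ we have $\|Y_\sigma\|\leq u+1$ on $\{\sigma<\infty\}$, and so
\[
 \PP(Y^*_\infty>u+1+\lambda)\leq\tfrac12\PP(Y^*_\infty>u),\qquad u\geq0.
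\]
Thus $Y^*_\infty$ has exponential tails uniformly in $H$, and $S^\tau$ belongs to all $\I^p$.

In general let $\tau^{(m)}$ be the time obtained for $S^m$ and $\kappa=2^{-m}$, and take $\tau_n:=\inf_{m\geq n}(\tau^{(m)}\wedge m)$. By the Borel--Cantelli lemma $\tau_n\uparrow\infty$.
\end{proof}

The second lemma uses conditional increments, which are also central to the scalar proof of Beiglb\"ock and Siorpaes \cite{BS}.

\begin{lemma}\label{lem:test}
Let $\|S\|\leq\frac12$. Suppose that for all $T$ and $g\in L^\infty(\Omega;X^*)$ the variables
\[
 B_\pi(g):=\sum_k\bigl|\E(\langle\Delta_kS,g\rangle|\F_{t_{k-1}})\bigr|,
\]
where $\pi$ runs over the partitions of $[0,T]$, are bounded in probability. Then $S$ is an integrator.
\end{lemma}

\begin{proof}
Fix $T$ and $\kappa>0$. The sets $\{g:\sup_\pi\PP(B_\pi(g)>m)\leq\kappa/2\}$, $m\geq1$, are closed and cover $L^\infty(\Omega;X^*)$, so one of them contains a ball. Since $B_\pi$ is subadditive and absolutely homogeneous, there is $K$ with $\PP(B_\pi(g)>K)\leq\kappa$ for all $\pi$ and all $\|g\|_\infty\leq1$.

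Let $H\in\mathcal E$ be based on $\pi$ and let $\lambda>0$. Let $Y$ be $H\cdot S$ stopped at the first point of $\pi$ where its norm exceeds $\lambda$, so that $\|Y\|\leq\lambda+1$ on $\pi$. Given $\|g\|_\infty\leq1$, let $\tau$ be the first point of $\pi$ where the partial sum of $B_\pi(g)$ exceeds $K$, or $T$ if there is none. Conditioning each increment gives $\E\langle Y_\tau,g\rangle\leq K+1$. As $\PP(\tau<T)\leq\kappa$,
\[
 \E\langle Y_T,g\rangle\leq K+1+2\kappa(\lambda+1).
\]
The supremum of the left side over $g$ is $\E\|Y_T\|\geq\lambda\PP(\|(H\cdot S)_T\|>\lambda)$. Hence this probability is at most $3\kappa$ for large $\lambda$, uniformly in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Assume (a). Let $J$ be the sum of the jumps of $S$ of norm greater than $1$; it has finite variation. Take $\tau_n$ from Lemma \ref{lem:loc} for $S-J$, and put $\sigma_n:=\inf\{t:(\Var J)_t>n\}$. Then
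\[
 S^{(n)}:=(S-J)^{\tau_n}+J\one_{[0,\sigma_n)}
\]
belongs to all $\I^p$. It agrees with $S$ on $[0,T]$ on the set $\Omega_n:=\{\tau_n\wedge\sigma_n>T\}$, and $\Omega_n\uparrow\Omega$ a.s. A density proportional to $\sum_n2^{-n}(1+\|S^{(n)}\|_{\I^n}^n)^{-1}\one_{\Omega_n}$ yields (b). Next, $Z:=\langle S^{(n)},G\rangle$ satisfies
\[
 \E(H\cdot Z)_\infty=\E\langle(H\cdot S^{(n)})_\infty,g\rangle\leq\|S^{(n)}\|_{\I^1}\|g\|_\infty,\qquad H\in\mathcal E.
\]
So $Z$ is a quasimartingale, hence a semimartingale, and (c) follows by locality. The implication (b)$\Rightarrow$(a) is clear.

Assume (c). Multiplication by $\one_{[0,\sigma)}$ with $\sigma=\inf\{t:\|S_t\|>n\}$ preserves (c). By locality and scaling we may thus assume $\|S\|\leq\frac12$. Let $\|g\|_\infty\leq1$ and $Z:=\langle S,G\rangle$. The terms of $B_\pi(g)$ are $|\E(\Delta_kZ|\F_{t_{k-1}})|$. By Lemma \ref{lem:loc} there is $\tau$ with $Z^\tau\in\I^1$ and $\PP(\tau<T)$ as small as we wish. The increments $\one_{t_{k-1}<\tau}\Delta_kZ$ and $\Delta_kZ^\tau$ differ for at most one $k$, and then by at most $1$. Therefore
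\[
 \E\one_{\tau\geq T}B_\pi(g)\leq\E\sum_k\one_{t_{k-1}<\tau}|\E(\Delta_kZ|\F_{t_{k-1}})|\leq\|Z^\tau\|_{\I^1}+1,
\]
and Lemma \ref{lem:test} gives (a).
\end{proof}

\begin{corollary}\label{cor:FV}
In any Banach space, a process $A$ of finite variation along martingales is an integrator.
\end{corollary}

\begin{proof}
The cut-off just used increases $V_\pi(A,g)$ by at most $n\|g\|_\infty$, so we may assume $\|A\|\leq\frac12$. Let $\|g\|_\infty\leq1$. Stopping at the first point of $\pi$ where the partial sum of $V_\pi(A,g)$ exceeds $K$ shows that $\E\one_{V_\pi(A,g)\leq K}B_\pi(g)\leq K+1$. Hence Lemma \ref{lem:test} applies.
\end{proof}

\section{The canonical decomposition of integrators}

In this section we prove Theorems \ref{thm:BD} and \ref{thm:main}.

\begin{definition}
A {\em canonical decomposition} of $S$ is a representation $S=M^c+M^q+M^a+A$ with the following properties: $M^c$, $M^q$, $M^a$ are local martingales; $M^c$ is continuous; $M^q$ is purely discontinuous and quasi-left continuous; $M^a$ is purely discontinuous with accessible jumps; and $A$ has finite variation along martingales.
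\end{definition}

By the scalar theory, $\langle M^c,x^*\rangle=\langle S,x^*\rangle^c$ for all $x^*$ in any such decomposition, and there is at most one with $A$ predictable.

\subsection{Discrete forms of the UMD$^-$ property}

A {\em Paley--Walsh martingale} has the form $f_k=\sum_{i\leq k}r_i\phi_i$, $k\leq n$, where the $r_i$ are independent Rademacher variables and $\phi_i=\phi_i(r_1,\dots,r_{i-1})\in X$. We put $f^*:=\max_k\|f_k\|$ and
\[
 s_k(f):=\Bigl(\E'\Bigl\|\sum_{i\leq k}\eta_i\phi_i\Bigr\|^2\Bigr)^{1/2}.
\]
This sequence is predictable and nondecreasing, and $s_k(f)\geq\|\phi_k\|$. It does not increase when some of the $\phi_i$ are replaced by zero.

The following example is used twice. Let $\nu$ be uniform on $\{1,\dots,2^n\}$ and locate it by bisection. At step $k$ let $m_k$ be the largest element of the left half of the current interval, and let $r_k=1$ if $\nu\leq m_k$ and $r_k=-1$ otherwise. Then the $r_k$ are independent Rademacher variables and $m_k$ depends only on $r_1,\dots,r_{k-1}$. Suppose that vectors $y_m$ and functionals $y_i^*$ of norm at most one satisfy
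\begin{equation}\label{eq:james}
 \langle y_m,y_i^*\rangle\geq\theta\quad(i\leq m),\qquad\langle y_m,y_i^*\rangle=0\quad(i>m).
\end{equation}
Testing against $y_\nu^*$ gives
\begin{equation}\label{eq:search}
 \Bigl\|\sum_{k=1}^nr_ky_{m_k}\Bigr\|\geq\theta\,\#\{k:r_k=1\}.
\end{equation}

We need a strong form of UMD$^-$ for sufficiency and a weak one for necessity. The relation between dyadic and general inequalities of this kind is discussed by Cox and Geiss \cite{CG}. Step 2 below is the usual good-$\lambda$ extrapolation (cf.\ \cite{Bu81,Gar}), and Step 4 is symmetrization by a tangent sequence (cf.\ \cite{KW}).

\begin{proposition}\label{prop:discrete}
For a Banach space $X$ the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ is UMD$^-$;
\item there is $\delta>0$ such that $\PP(f^*>1)\leq\frac12$ for each Paley--Walsh martingale with $s_n(f)\leq\delta$ everywhere;
\item for each $1\leq p<\infty$ there is $b_p$ such that all finite adapted sequences in $L^p(\Omega;X)$ satisfy
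\begin{equation}\label{eq:doob}
 \Bigl\|\sum_k\bigl(x_k-\E(x_k|\F_{k-1})\bigr)\Bigr\|_p\leq b_p\Bigl\|\sum_k\eps_kx_k\Bigr\|_p.
\end{equation}
\end{enumerate}
In this case $X$ has finite cotype and every space $L^2(\mu;X)$ is UMD$^-$.
\end{proposition}

\begin{proof}
Clearly (c) implies (a), also for $L^2(\mu;X)$ by Fubini's theorem. Doob's and Kahane's inequalities give (a)$\Rightarrow$(b). Assume (b) and fix $p$.

{\em Step 1: finite cotype.} The vectors $y_m=e_1+\dots+e_m\in\ell^\infty_{2^n}$ satisfy \eqref{eq:james} with $\theta=1$. Let $f$ have coefficients $\frac3ny_{m_k}$. By \eqref{eq:search}, $\PP(f^*>1)\to1$ as $n\to\infty$. The coordinates of $\sum\eta_ky_{m_k}$ are partial sums of the $\eta_k$, arranged by decreasing $m_k$. Doob's inequality thus gives $s_n(f)\leq6\sqrt{2/n}$. By (b), $X$ cannot contain $2$-isomorphic copies of all $\ell^\infty_n$.

{\em Step 2: there is $D$ such that all Paley--Walsh martingales satisfy}
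\begin{equation}\label{eq:dyadic}
 \Bigl\|\sum r_k\phi_k\Bigr\|_p\leq D\Bigl\|\sum\eps_k\phi_k\Bigr\|_p.
\end{equation}
For $v>0$ let $\tilde f$ have coefficients $\phi_k\one_{s_k(f)\leq\delta v}$. It is a stopped version of $f$ with increments of norm at most $\delta v$. Apply (b) conditionally after the first time that $\|\tilde f\|$ exceeds $u$. This gives
\[
 \PP(\tilde f^*>u+(1+\delta)v)\leq\tfrac12\PP(\tilde f^*>u),\qquad u>0.
\]
Take an integer $m>p$ and $v=u/(m(1+\delta))$, and iterate $m$ times:
\[
 \PP(f^*>2u)\leq2^{-m}\PP(f^*>u)+\PP(s_n(f)>\delta v).
\]
Integration in $u$ yields $\|f^*\|_p\lesssim\|s_n(f)\|_p$, and \eqref{eq:dyadic} follows from (C1).

{\em Step 3: there is $K$ such that all Paley--Walsh martingales satisfy}
\begin{equation}\label{eq:thin}
 \Bigl\|\sum\eps_k\phi_k\Bigr\|_p\leq K\Bigl\|\sum\eps_k\one_{r_k=1}\phi_k\Bigr\|_p.
\end{equation}
By (C1) and Khintchine's inequality there is $C$ such that
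\[
 \Bigl\|\sum_k\sum_{i\leq m}\eps_{k,i}x_k\Bigr\|_p\leq C\sqrt m\,\Bigl\|\sum_k\eps_kx_k\Bigr\|_p
\]
for all $m$ and $x_k\in X$. Fix $m$ with $DC\leq\frac12\sqrt m$, and then $L$ with $(1-2^{-m})^L\leq\frac12$. Take independent Rademacher variables $\rho_{k,l,i}$, where $l\leq L$ and $i\leq m$, in lexicographic order. Let $B_{k,l}$ be the event that $\rho_{k,l,i}=1$ for all $i$. Since $\bigcap_lB_{k,l}^c$ has probability at most $\frac12$, we can realize $r_k$ as a function of $(\rho_{k,l,i})_{l,i}$ which equals $1$ on this event. Put
\[
 \psi_k^l:=\phi_k\prod_{j\leq l}\one_{B_{k,j}^c},\qquad N_l:=\Bigl\|\sum_k\eps_k\psi_k^l\Bigr\|_p,\qquad0\leq l\leq L.
\]
The vector $\psi_k^{l-1}$ depends only on signs preceding $\rho_{k,l,1}$. The contraction principle, followed by \eqref{eq:dyadic} for fixed $(\eps_k)$, gives
\[
 m\Bigl\|\sum_k\eps_k\one_{B_{k,l}}\psi_k^{l-1}\Bigr\|_p
 \leq\Bigl\|\sum_k\sum_{i\leq m}\rho_{k,l,i}\,\eps_k\psi_k^{l-1}\Bigr\|_p
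 \leq DC\sqrt m\,N_{l-1}.
\]
Hence $N_{l-1}\leq N_l+\frac12N_{l-1}$, and so $N_0\leq2^LN_L$. As $\psi_k^L$ vanishes unless $r_k=1$, this proves \eqref{eq:thin}. By symmetry the same holds with $\{r_k=-1\}$.

{\em Step 4: proof of \eqref{eq:doob}.} By approximation we may assume that the $\sigma$-algebras are finite. Choosing their atoms successively, we may write $x_k=F_k(U_0,\dots,U_k)$ with independent uniform variables $U_k$, in such a way that $\E(x_k|\F_{k-1})$ is obtained by integrating out $U_k$. For $k\geq1$ realize $U_k$ as $U_k^{r_k}$, where $U_k^+,U_k^-$ are uniform, $r_k$ is Rademacher, and all variables are independent. Put $u_k^\pm:=F_k(U_0,\dots,U_{k-1},U_k^\pm)$. Then
\[
 r_k(u_k^+-u_k^-)=x_k-u_k^{-r_k},
\]
and the conditional expectation of this given $(U_j)_{j\geq0}$ is $x_k-\E(x_k|\F_{k-1})$. Once $U_0$ and all $U_j^\pm$ are fixed, the $u_k^\pm$ are Paley--Walsh coefficients. By \eqref{eq:dyadic} and \eqref{eq:thin}, the left side of \eqref{eq:doob} is at most
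\[
 D\sum_\pm\Bigl\|\sum_k\eps_ku_k^\pm\Bigr\|_p
 \leq DK\sum_\pm\Bigl\|\sum_k\eps_k\one_{r_k=\pm1}x_k\Bigr\|_p
 \leq2DK\Bigl\|\sum_k\eps_kx_k\Bigr\|_p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:wc}
Let $Y$ be UMD$^-$ and let $\mathcal K\subset Y$ be bounded. If
\[
 \sup_{y_1,\dots,y_n\in\mathcal K}\E'\Bigl\|\sum_{i=1}^n\eps_iy_i\Bigr\|=o(n),
\]
then $\mathcal K$ is relatively weakly compact.
\end{lemma}

\begin{proof}
Otherwise the weak$^*$ closure of $\mathcal K$ in $Y^{**}$ contains a point $y^{**}$ whose distance from $Y$ exceeds some $\theta>0$. We follow James \cite{Ja}. Choose inductively $y_m^*$ of norm one which vanishes on $y_1,\dots,y_{m-1}$ and satisfies $\langle y_m^*,y^{**}\rangle>\theta$, and then $y_m\in\mathcal K$ with $\langle y_m,y_i^*\rangle>\theta$ for $i\leq m$. Then \eqref{eq:james} holds. Now \eqref{eq:search} and \eqref{eq:doob} give $\theta n/2\leq b_1\|\sum_k\eps_ky_{m_k}\|_1=o(n)$, a contradiction.
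\end{proof}

\subsection{Sufficiency of the UMD$^-$ property}

In this subsection $X$ is UMD$^-$ and, without loss of generality, separable. We construct the continuous part, the jump parts, and the drift in turn.

\begin{lemma}\label{lem:bracket}
Let $S$ be an integrator, let $N$ be a real continuous martingale with $[N]_\infty$ bounded, and let $T<\infty$. Then there is an $X$-valued random variable $[S,N]_T$ such that $\langle[S,N]_T,x^*\rangle=[\langle S,x^*\rangle,N]_T$ a.s.\ for each $x^*\in X^*$.
\end{lemma}

\begin{proof}
Removing the large jumps of $S$ does not change covariations with $N$. By Lemma \ref{lem:loc}, and pasting over the sets $\{\tau_{n-1}<T\leq\tau_n\}$, we may assume $S\in\I^3$. Let $\mathcal K$ be the convex hull in $L^2(\Omega;X)$ of the products $(H\cdot N)_T(H\cdot S)_T$ with deterministic $H\in\mathcal E$. For each partition $\pi$ of $[0,T]$,
\[
 z_\pi:=\sum_k\Delta_kN\,\Delta_kS=\E'\Bigl(\sum_k\eps_k\Delta_kN\Bigr)\Bigl(\sum_k\eps_k\Delta_kS\Bigr)\in\mathcal K.
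\]
The uniform closure of the deterministic step functions on $(0,T]$ is a $C(K)$-space, which $H\mapsto(H\cdot S)_T$ maps boundedly into $L^3(\Omega;X)$. By (C3) and Khintchine's inequality, $\|\sum_{i\leq n}\eps_i(H_i\cdot S)_T\|_3\lesssim n^{1/2}$ for deterministic $H_i\in\mathcal E$. The variables $(H\cdot N)_T$ are bounded in $L^6$. The contraction principle and H\"older's inequality give
\[
 \Bigl\|\sum_{i\leq n}\eps_i(H_i\cdot N)_T(H_i\cdot S)_T\Bigr\|_2
 \leq\Bigl\|\max_{i\leq n}|(H_i\cdot N)_T|\Bigr\|_6\Bigl\|\sum_{i\leq n}\eps_i(H_i\cdot S)_T\Bigr\|_3\lesssim n^{2/3}.
\]
This bound passes to convex combinations, so Lemma \ref{lem:wc} applies to $\mathcal K$. Hence $z_\pi$ converges weakly in $L^2(\Omega;X)$ along a sequence of partitions with mesh tending to zero. Since $\langle z_\pi,x^*\rangle\to[\langle S,x^*\rangle,N]_T$ in probability, the limit is as required.
\end{proof}

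\begin{proposition}\label{prop:cont}
Let $1\leq p<\infty$ and $S=S^T\in\I^p$. Then there is a continuous $X$-valued martingale $M^c$ with $\langle M^c,x^*\rangle=\langle S,x^*\rangle^c$ for all $x^*\in X^*$ and $\|M^c\|_{\I^p}\lesssim_{p,X}\|S\|_{\I^p}$.
\end{proposition}

\begin{proof}
{\em Step 1: coordinates.} Fix a norming sequence $(x_m^*)$ in the unit ball of $X^*$ and put $L^m:=\langle S,x_m^*\rangle^c$. Successive Kunita--Watanabe projections give continuous local martingales $N^j$, constant after $T$, and predictable $f_{mj}$ such that
\[
 [N^i,N^j]=0\quad(i\neq j),\qquad L^m=\sum_{j\leq m}f_{mj}\cdot N^j.
\]
Set $f_{mj}=0$ for $j>m$. Let $\mathcal H:=L^2(\mathbb R_+\times\mathbb N)$ and $\sigma_v^j:=\inf\{t:[N^j]_t>v\}$. For a.e.\ $\omega$ define $F_m\in\mathcal H$ by $F_m(v,j):=f_{mj}(\sigma_v^j)\one_{v<[N^j]_T}$. The substitution $v=[N^j]_t$ shows that $(F_m,F_l)_{\mathcal H}=[L^m,L^l]_T$.

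Let $\mathcal H_0$ be the span of the indicators of the sets $(a,b]\times\{j\}$ with dyadic $a,b$. For $h\in\mathcal H_0$ put
\[
 N^h:=\sum_jh([N^j],j)\cdot N^j,\qquad Rh:=[S,N^h]_T.
\]
Lemma \ref{lem:bracket} applies because $[N^h]_\infty\leq\|h\|^2$. We have
\begin{equation}\label{eq:R}
 \langle Rh,x_m^*\rangle=[L^m,N^h]_T=(h,F_m)_{\mathcal H}\quad\text{a.s.}
\end{equation}
If $h=\one_{(a,b]\times\{j\}}$, then $N^h=(N^j)^{\sigma_b^j}-(N^j)^{\sigma_a^j}$, and so $Rh$ is $\F_{\sigma_b^j}$-measurable.

{\em Step 2: $R$ is $\gamma$-radonifying.} Let $(h_i)\subset\mathcal H_0$ be an orthonormal basis of $\mathcal H$, and fix $n$ and $d$. For fixed $\omega$, by \eqref{eq:R} and Bessel's inequality, the covariance matrix of $(\sum_{i\leq n}\gamma_i\langle Rh_i,x_m^*\rangle)_{m\leq d}$ is dominated by $([L^m,L^l]_T)_{m,l\leq d}$. Hence it is dominated by $([\langle S,x_m^*\rangle,\langle S,x_l^*\rangle]_T)_{m,l\leq d}$. As the mesh tends to zero, the latter matrix is the limit in probability of the covariance matrices of $(\sum_k\gamma_k\langle\Delta_kS,x_m^*\rangle)_{m\leq d}$. Use covariance domination and Fatou's lemma, and let $d\to\infty$. Together with (C1) this gives
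\[
 \Bigl\|\sum_{i\leq n}\gamma_iRh_i\Bigr\|_p\leq\sup_\pi\Bigl\|\sum_k\gamma_k\Delta_kS\Bigr\|_p
 \lesssim\sup_\pi\Bigl\|\sum_k\eps_k\Delta_kS\Bigr\|_p\leq\|S\|_{\I^p}.
\]
By (C2) in $L^p(\Omega;X)$ the series converges. So $R$ extends to a $\gamma$-radonifying operator $\mathcal H\to L^p(\Omega;X)$ with $\|R\|_\gamma:=\|\sum\gamma_iRh_i\|_p\lesssim\|S\|_{\I^p}$. We recall from \cite[Section 9.1]{HNVW2} that this norm does not depend on the basis, and that $\|RK_n-R\|_\gamma\to0$ whenever $K_n^*\to I$ strongly on $\mathcal H$.

{\em Step 3: an estimate for finite sums.} Let $\mathcal B_n$ be the orthonormal system
\[
 e_{n,k,j}:=2^{n/2}\one_{(k2^{-n},(k+1)2^{-n}]\times\{j\}},\qquad1\leq k<4^n,\ j\leq n.
\]
For $e=e_{n,k,j}\in\mathcal B_n$ let $\xi_e\in L^p(\Omega;X)$ be measurable at time $\sigma^j_{k2^{-n}}$. Then $Y:=\sum_e\xi_eN^e$ is a continuous martingale, and we claim that
\begin{equation}\label{eq:elem}
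 \|Y\|_{\I^p}\leq b_p\sqrt{\pi/2}\,\Bigl\|\sum_e\gamma_e\xi_e\Bigr\|_p.
\end{equation}
By the scalar Burkholder--Davis--Gundy inequality both sides are continuous in $\xi_e\in L^p$, so let the $\xi_e$ be bounded. For $H\in\mathcal E$ and any partition of $[0,T]$ on whose intervals $H$ is constant, \eqref{eq:doob} and the contraction principle give
\[
 \|(H\cdot Y)_T\|_p\leq b_p\Bigl\|\sum_k\eps_k\Delta_kY\Bigr\|_p
 \leq b_p\sqrt{\pi/2}\,\Bigl\|\sum_e\xi_e\sum_k\gamma_k\Delta_kN^e\Bigr\|_p.
\]
The covariance matrix $(\sum_k\Delta_kN^e\Delta_kN^{e'})_{e,e'}$ is bounded in every $L^q$. As the mesh tends to zero it converges in probability to $([N^e,N^{e'}]_T)_{e,e'}$, which is diagonal with entries at most $1$. Covariance domination proves \eqref{eq:elem}.

{\em Step 4: approximation.} Let $K_n$ map each $e_{n,k,j}\in\mathcal B_n$ to its left neighbour $e_{n,k-1,j}$ and vanish on $\mathcal B_n^\perp$. These operators are contractions. We have $K_n^*\to I$ on compactly supported continuous functions, hence strongly. Put
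\[
 M^n:=\sum_{e\in\mathcal B_n}(RK_ne)N^e.
\]
By Step 1 the shift makes the coefficients measurable as required in Step 3. For $n'\geq n$ the span of $\mathcal B_{n'}$ contains $\mathcal B_n$. So $M^n$ is also equal to the same sum over $\mathcal B_{n'}$, and its coefficients again have the required measurability. By \eqref{eq:elem},
\[
 \|M^{n'}-M^n\|_{\I^p}\lesssim\|RK_{n'}-RK_n\|_\gamma,\qquad\|M^n\|_{\I^p}\lesssim\|RK_n\|_\gamma.
\]
Thus $M^n$ converges in $\I^p$. By \eqref{eq:max} the limit $M^c$ is a continuous martingale, and $\|M^c\|_{\I^p}\lesssim\|S\|_{\I^p}$.

By \eqref{eq:R}, $\langle M^n,x_m^*\rangle=\sum_j(K_n^*F_m)([N^j],j)\cdot N^j$. Therefore
\[
 [\langle M^n,x_m^*\rangle-L^m]_T\leq\|K_n^*F_m-F_m\|_{\mathcal H}^2\to0\quad\text{a.s.},
\]
and $\langle M^c,x_m^*\rangle=L^m$. These identities determine $M^c$. We can repeat the construction with any given functional of norm one added to $(x_m^*)$, so they extend to all $x^*$.
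\end{proof}

\begin{proposition}\label{prop:jumps}
Let $1\leq p<\infty$ and $S=S^T\in\I^p$. Then there are purely discontinuous martingales $M^q$ and $M^a$, quasi-left continuous and with accessible jumps respectively, such that $S-M^q-M^a$ is predictable and $\|M^q\|_{\I^p},\|M^a\|_{\I^p}\leq b_p\|S\|_{\I^p}$.
\end{proposition}

\begin{proof}
Cover the jumps of $S$ by the disjoint graphs of positive stopping times $\tau_n$, each predictable or totally inaccessible (see \cite[Section I.2]{JS}). Put $\xi_n:=\Delta S_{\tau_n}$. For fixed $\omega$, finitely many distinct times lie in different intervals of any sufficiently fine partition, and the corresponding increments of $S$ tend to the jumps. Discarding the other increments and using Fatou's lemma, we get $\|\sum_{n\in F}\eps_n\xi_n\|_p\leq\|S\|_{\I^p}$ for finite $F$. By (C2), $\sum_n\eps_n\xi_n$ converges in $L^p$.

The process $J^n:=\xi_n\one_{[\tau_n,\infty)}$ has an $X$-valued compensator $C^n$ of integrable variation (see \cite[Section 3]{YG}). It is continuous if $\tau_n$ is totally inaccessible, and it equals $\E(\xi_n|\F_{\tau_n-})\one_{[\tau_n,\infty)}$ if $\tau_n$ is predictable. Let $J$ and $C$ be the sums of $J^n$ and $C^n$ over a finite set $F$. For $H\in\mathcal E$ and simple $g$, the scalar properties of compensators and dominated convergence give
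\begin{align*}
 \E\langle(H\cdot C)_T,g\rangle&=\E\int_0^TH_t\langle\mathrm dJ_t,G_{t-}\rangle\\
 &=\lim_{{\rm mesh}\to0}\E\Bigl\langle\sum_k\E\bigl(\Delta_k(H\cdot J)\big|\F_{t_{k-1}}\bigr),g\Bigr\rangle.
\end{align*}
Apply \eqref{eq:doob} to $x_k=\Delta_k(H\cdot J)$, along partitions refining that of $H$, and take the supremum over $\|g\|_{p'}\leq1$. We obtain
\[
 \|(H\cdot(J-C))_T\|_p\leq b_p\lim_{{\rm mesh}\to0}\Bigl\|\sum_k\eps_k\Delta_kJ\Bigr\|_p=b_p\Bigl\|\sum_{n\in F}\eps_n\xi_n\Bigr\|_p.
\]
Hence $\sum_n(J^n-C^n)$ converges unconditionally in $\I^p$. Let $M^q$ be the sum over the totally inaccessible times and $M^a$ the sum over the predictable ones. The norm bounds follow. Both martingales are purely discontinuous, since scalarly they are $H^1$-limits of martingales of finite variation.

By \eqref{eq:max} jumps can be computed term by term. So $M^q$ jumps only at the totally inaccessible $\tau_n$ and $M^a$ only at the predictable ones. Moreover, $Y:=S-M^q-M^a$ jumps only at the predictable $\tau_n$, with $\Delta Y_{\tau_n}=\E(\xi_n|\F_{\tau_n-})$. Thus $Y=Y_-+\Delta Y$ is predictable.
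\end{proof}

\begin{lemma}\label{lem:drift}
If $A\in\I^p$ is predictable and has scalarly finite variation, then $\|A\|_{\V^p}\leq(1+2b_p)\|A\|_{\I^p}$.
\end{lemma}

\begin{proof}
Fix $\pi$ and $\|g\|_{p'}\leq1$. By Fatou's lemma we may take $g$ simple. Split $G_{t_k}=\Delta_kG+G_{t_{k-1}}$ in \eqref{eq:Vpi}. With $x_k:=\operatorname{sign}\langle\Delta_kA,\Delta_kG\rangle\,\Delta_kA$, inequality \eqref{eq:doob} gives
\[
 \E\sum_k|\langle\Delta_kA,\Delta_kG\rangle|=\E\Bigl\langle\sum_k\bigl(x_k-\E(x_k|\F_{t_{k-1}})\bigr),g\Bigr\rangle\leq b_p\|A\|_{\I^p}.
\]
The remaining sum is at most $(\Var a)_T$, where
\[
 a_t:=\sum_k\langle A_{t\wedge t_k}-A_{t\wedge t_{k-1}},G_{t_{k-1}}\rangle.
\]
Since $G$ is bounded and finite dimensional, $a$ is a predictable process of finite variation in $\I^1$. For $H\in\mathcal E$ put $y_k:=\Delta_k(H\cdot A)$. By \eqref{eq:doob} again,
\[
 \E(H\cdot a)_T=\E\Bigl\langle\sum_k\E(y_k|\F_{t_{k-1}}),g\Bigr\rangle
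 \leq\Bigl\|\sum_ky_k\Bigr\|_p+b_p\Bigl\|\sum_k\eps_ky_k\Bigr\|_p.
\]
The right side is at most $(1+b_p)\|A\|_{\I^p}$, and \eqref{eq:var} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (sufficiency of UMD$^-$ and \eqref{eq:mainest})]
First let $S=S^T\in\I^p$. Take $M^c,M^q,M^a$ from Propositions \ref{prop:cont} and \ref{prop:jumps}, and let $A$ be the remainder. Then $A$ is predictable and $\|A\|_{\I^p}\lesssim\|S\|_{\I^p}$. Each $\langle A,x^*\rangle$ is a predictable, hence special, semimartingale. Its local martingale part is predictable and thus continuous, so it equals $\langle A,x^*\rangle^c=0$. Therefore $A$ has scalarly finite variation. Lemma \ref{lem:drift} and \eqref{eq:IV} give a canonical decomposition satisfying \eqref{eq:mainest}. By uniqueness it is compatible with stopping, and letting $T\to\infty$ covers all $S\in\I^p$.

For a general integrator let $J$ be the sum of its jumps of norm greater than $1$. Decompose the processes $(S-J)^{\tau_n}$ from Lemma \ref{lem:loc}, paste the results, and add $J$ to the drift. By locality we obtain a canonical decomposition into integrators. This proves (ii). If $S$ is a martingale, then $S-M^c$ is a purely discontinuous local martingale, which is (iii). Finally, (iv) follows from (ii) for the UMD$^-$ space $L^2(0,1;X)$.
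\end{proof}

\begin{remark}\label{rem:mart}
If the integrator $S$ is a local martingale, then $J$ has locally integrable variation, so $S$ is locally in $\I^1$. Its predictable drift vanishes, and $S=M^c+M^q+M^a$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
Let $X$ be UMD. Local martingales are integrators by Burkholder's weak $L^1$-estimate for martingale transforms \cite{Bu81,HNVW1}. So (ii) follows from Corollary \ref{cor:FV} and the part of Theorem \ref{thm:main} just proved.

If $X$ is not UMD, there is an $L^1$-convergent discrete martingale with an a.s.\ unbounded transform by a deterministic $\{0,1\}$-valued sequence (see \cite{Bu81} and \cite[Subsection 4.4]{YG}). Placing its steps at times increasing to $1$ gives a martingale which is not an integrator.
\end{proof}

\subsection{Necessity of the UMD$^-$ property}

We say that a vector-valued integrator $S$ {\em has a continuous martingale part} if there is a c\`adl\`ag process $M$ with values in the same space such that $\langle M,x^*\rangle=\langle S,x^*\rangle^c$ for all $x^*$.

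\begin{theorem}\label{thm:nec}
Suppose that $X$ is not UMD$^-$. Then each of the following classes contains an integrator without a continuous martingale part:
\begin{enumerate}[(a)]
\item the $X$-valued martingales;
\item the continuous $L^2(0,1;X)$-valued processes on the Brownian filtration.
\end{enumerate}
\end{theorem}

We use a standard comparison in the convex order.

\begin{lemma}\label{lem:cx}
Let $(y_k)_{k\leq n}$ be a real martingale difference sequence for $(\G_k)$ with $\E(e^{|y_k|}|\G_{k-1})\leq K$. Let $v_k$ be bounded $\G_0$-measurable random vectors. Then $\|\sum y_kv_k\|_1\leq K\|\sum\eta_kv_k\|_1$.
\end{lemma}

\begin{proof}
Since $K\geq1$, for $t\geq0$ we have
\[
 \E((\pm y_k-t)^+|\G_{k-1})\leq Ke^{-t-1}\leq\tfrac K2e^{-t/K}=\E'(K\eta_k-t)^+.
\]
Both variables are centered, so the conditional law of $y_k$ is dominated by the law of $K\eta_k$ in the convex order. Replace $y_n,\dots,y_1$ one after another by $K\eta_n,\dots,K\eta_1$.
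\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $\delta>0$ be small. By Proposition \ref{prop:discrete} there is a Paley--Walsh martingale $f$ with coefficient functions $\phi_1,\dots,\phi_n$ such that $s_n(f)\leq\delta$ and $\PP(f^*>1)>\frac12$. In each case we first construct a finite dimensional semimartingale $S$ on $[0,2n]$ with
\begin{equation}\label{eq:block}
 \|S\|_{\I^1}\leq C\delta,\qquad\PP((S^c)^*_{2n}>c_0)\geq\tfrac14.
\end{equation}
Here and below $C$ and $c_0>0$ are absolute constants. We allow $\F_0$ to be any $\sigma$-algebra independent of the driving noise.

{\em Step 1: case (a).} On $[0,2]$ let $W$ be a Brownian motion and $P$ an independent symmetric simple random walk jumping at rate one. Put
\[
 \tau:=1\wedge\inf\{t:|W_t-P_t|\geq1\},\qquad Z:=(W+P)^\tau,\qquad\rho:=\tfrac12(W-P)^\tau.
\]
Then $|\rho|\leq1$, and the predictable covariation of $Z$ and $\rho$ is zero. Let $U$ be a function of $W_2-W_1$ which is uniform on $[-1,1]$, and put $r:=\operatorname{sign}(\rho_1-U)$. Then $\E(r|\F_1)=\rho_1$. So $r$ is a Rademacher variable, and it is independent of $\F_0$.

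For $H\in\mathcal E$ and $y:=(H\cdot Z)_2$ we have $\E(y|\F_0)=0$ and $\E(yr|\F_0)=\E(y\rho_1|\F_0)=0$. The exponential supermartingales give $\E(e^{\pm y}|\F_0)\leq\exp(\frac12+\cosh1-1)<3$. Hence
\begin{equation}\label{eq:centered}
 \E(y|\F_0,r)=0,\qquad\E(e^{|y|}|\F_0,r)\leq12.
\end{equation}
In contrast, $w:=Z^c_2=W_\tau$ satisfies $\E(w|r)=cr$ with $c=\E w\rho_1=\frac12\E\tau>0$.

Run independent copies $(Z^k,r_k,w_k)$ on the intervals $[2k-2,2k]$, and set
\[
 S:=\sum_{k\leq n}\phi_k(r_1,\dots,r_{k-1})Z^k.
\]
This is a martingale. For $H\in\mathcal E$ we have $(H\cdot S)_{2n}=\sum y_k\phi_k$ with $y_k=(H\cdot Z^k)_{2k}$. Let $\G_k:=\F_{2k}\vee\sigma(r_1,\dots,r_n)$. The signs $r_{k+1},\dots,r_n$ are independent of $\F_{2k}$. So by \eqref{eq:centered}, Lemma \ref{lem:cx} applies to $(y_k)$ and gives $\|S\|_{\I^1}\leq12\delta$. Furthermore,
\[
 S^c_{2k}=cf_k+\sum_{i\leq k}(w_i-cr_i)\phi_i.
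\]
The last sum is a $(\G_k)$-martingale whose $L^1$-norm is at most $C\delta$, by the same lemma. Doob's inequality yields \eqref{eq:block} with $c_0=c/2$ for small $\delta$.

{\em Step 2: case (b).} Now a drift takes the place of $P$. Put
\[
 \tau:=1\wedge\inf\{t:|W_t|\geq\tfrac14\},\qquad\rho:=\tfrac12+W^\tau,\qquad
 Z_t:=W_{t\wedge\tau}-\int_0^{t\wedge\tau}\frac{\mathrm ds}{\rho_s},
\]
and define the sign $r$ from $\rho_1$ as before. By It\^o's formula $\rho\,(H\cdot Z)$ is a martingale for $H\in\mathcal E$. With $y:=(H\cdot Z)_2$ and $w:=W_\tau$ we thus have
\[
 \E(ry|\F_0)=0,\qquad\E(e^{|y|}|\F_0)\leq2e^{9/2},\qquad c:=\E rw=\E\tau>0.
\]
Take independent copies as in Step 1. Let $(e_k)$ be the Rademacher functions on $(0,1)$. In $Y:=L^2(0,1;X)$ define
\[
 \Phi_k:=e_k\phi_k(r_1e_1,\dots,r_{k-1}e_{k-1}),\qquad v_k:=e_k\phi_k(e_1,\dots,e_{k-1}),
\]
and put $S:=\sum_{k\leq n}\Phi_kZ^k$. For fixed $\omega$ the sequences $(r_ke_k)$ and $(e_k)$ have the same distribution on $(0,1)$. Consequently
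\[
 \Bigl\|\sum a_k\Phi_k\Bigr\|_Y=\Bigl\|\sum a_kr_kv_k\Bigr\|_Y\quad\text{for all scalars }a_k.
\]
The $v_k$ are deterministic, $\E'\|\sum\eta_kv_k\|_Y^2\leq\delta^2$, and $\|\sum v_k\|_Y\geq\E\|f_n\|>\frac12$. Lemma \ref{lem:cx} for $(r_ky_k)$ and the filtration $(\F_{2k})$ gives $\|S\|_{\I^1}\leq C\delta$. Moreover,
\[
 \|S^c_{2n}\|_Y=\Bigl\|\sum r_kw_kv_k\Bigr\|_Y\geq\frac c2-\Bigl\|\sum(r_kw_k-c)v_k\Bigr\|_Y.
\]
By the same lemma the last norm has expectation at most $C\delta$. This gives \eqref{eq:block} with $c_0=c/4$ for small $\delta$.

{\em Step 3: concatenation.} In either case take independent processes $S^j$ satisfying \eqref{eq:block} with $\delta=2^{-j}\delta_0$, where $\delta_0$ is small. Rescale the time of $S^j$ to $I_j:=[1-2^{1-j},1-2^{-j}]$. The series $S:=\sum_jS^j$ converges in $\I^1$. In case (a) it defines a martingale. In case (b) it defines a continuous process, and the rescaled noises combine into one Brownian motion.

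A continuous martingale part of $S$ would have the same increments as $(S^j)^c$ on $I_j$. For every $j$ its oscillation on $I_j$ would exceed $c_0$ with probability at least $\frac14$. This contradicts the a.s.\ existence of a left limit at time $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (necessity of UMD$^-$)]
Let $X$ fail UMD$^-$. Theorem \ref{thm:nec}(a) rules out (ii) and (iii). On the Brownian filtration all real local martingales are continuous. So in a decomposition as in (iv) the local martingale would be a continuous martingale part, which Theorem \ref{thm:nec}(b) rules out.
\end{proof}

\section{Integrators with paths of infinite weak variation}

The example below is based on a direction in which the variation is large, but which becomes known only when the motion is almost over.

\begin{proof}[Proof of Theorem \ref{thm:third}]
Fix $n$ and let $(u_{0,i})_{i\leq2^n}$ be the unit vector basis of $\ell^2_{2^n}$. For independent Rademacher variables $r_{l,i}$ define orthonormal systems
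\[
 u_{l,i}:=\frac{u_{l-1,2i-1}+r_{l,i}u_{l-1,2i}}{\sqrt2},\qquad1\leq l\leq n,\ i\leq2^{n-l}.
\]
We define a piecewise linear adapted process $B$ in $n$ stages. In stage $l$ it first rests while the signs $(r_{l,i})_i$ are read off from Brownian increments over disjoint intervals. It then makes the displacements $2^{-(n-l)/2}u_{l,i}$ one after another. Since $|(u_{l,i},u_{n,1})|=2^{-(n-l)/2}$, the function $(B,u_{n,1})$ has total variation $n$ for every $\omega$.

We claim that $\|B\|_{\I^2}\leq4\sqrt n$. Let $H\in\mathcal E$, let $Y_l$ be the value of $H\cdot B$ after stage $l$, and let $P_l$ be the orthogonal projection onto the span of $(u_{l,i})_i$. The increment $Y_l-Y_{l-1}$ lies in this span and has norm at most $1$. The signs of stage $l$ are independent of the earlier stages, so $\E\|P_lY_{l-1}\|^2=\frac12\E\|P_{l-1}Y_{l-1}\|^2$. By induction,
\[
 \|P_lY_l\|_2\leq2^{-1/2}\|P_{l-1}Y_{l-1}\|_2+1\leq4.
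\]
Since $(I-P_l)Y_l=(I-P_l)Y_{l-1}$, we get $\E\|Y_l\|^2\leq\E\|Y_{l-1}\|^2+16$, which proves the claim. Lemma \ref{lem:drift} in Hilbert space also gives $\|B\|_{\V^2}\lesssim\sqrt n$.

Let $B^j$ be this process for $n=16^j$, run on $[1-2^{1-j},1-2^{-j}]$. By Dvoretzky's theorem there is a linear map $U_j$ from its state space into $X$ with $\|x\|\leq\|U_jx\|\leq2\|x\|$. Put
\[
 A:=\sum_{j\geq1}8^{-j}U_jB^j.
\]
The $\I^2$- and $\V^2$-norms of the $j$-th term are $O(2^{-j})$. So $A$ is a continuous integrator of finite variation along martingales. By the Hahn--Banach theorem, for all $\omega$ and $j$ there is $x^*$ of norm at most one with $(\Var\langle A(\omega),x^*\rangle)_1\geq2^j$. The uniform boundedness principle gives, for each $\omega$, a functional for which this variation is infinite.

Finally, let $A=M+A'$ with $M$ a local martingale and $A'$ of finite weak variation. Then each $\langle M,x^*\rangle$ is a Brownian local martingale of finite variation. Hence $M=0$ and $A=A'$, a contradiction.
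\end{proof}

\begin{remark}
The examples in Theorems \ref{thm:third} and \ref{thm:nec} are $\I^1$-limits of finite dimensional semimartingales. Their integrals therefore extend to all bounded predictable integrands and obey the dominated convergence theorem. So Theorem \ref{thm:third} and the equivalences in Theorem \ref{thm:main} remain true if this stronger property is required of the process to be decomposed.
\end{remark}

\begin{remark}
If $X$ is isomorphic to $L^2(0,1;X)$, then UMD$^-$ is already equivalent to the existence of a decomposition into a local martingale and a process of scalarly finite variation for all $X$-valued integrators. We do not know whether this holds for every $X$.
\end{remark}

\end{document}
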